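\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\Inv{\mathrm{Inv}}
\def\ev{\mathrm{ev}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf Parafermionic theory with the symmetry $Z_N$:\\
Coulomb gas and unitarity.}\\[.5in]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\underline{Abstract.}

Dotsenko, Jacobsen and Santachiara obtained the Kac table of the second $Z_N$
parafermionic theory by assuming that it has a Coulomb gas representation. We
construct this representation for every $N\geq5$, writing the parafermionic
currents explicitly in terms of free bosons and $SU_1(2)$ currents. For $N$
even we deduce the Kac formula, its boundary terms and its sector assignment,
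together with a closed formula for the zero mode eigenvalues of all doublets.
We then find all central charges $c\neq0$ at which the chiral algebra is
unitary. Below $N-1$ they are exactly those of the cosets
$SO_n(N)\times SO_2(N)/SO_{n+2}(N)$, with $n=1,2,\ldots$. In addition there is
a continuous range, which is $c\geq N-1$ for $N$ even and
$N-1\leq c\leq(N-1)^3$ for $N$ odd.

\end{titlepage}

In this paper we give a free field representation of the second $Z_N$
parafermionic algebra of Fateev and Zamolodchikov \cite{FZ}, and we determine
when this algebra is unitary. The dimensions of its currents $\Psi^k$ and its
central charge are
\beq
 \Delta_k=\frac{2k(N-k)}{N},\qquad
 c=(N-1)\left(1-\frac{N(N-2)}{s}\right),
 \label{central}
\eeq
where $s=p(p+2)$, $p=n+N-2$, and $n$ is a free parameter. For positive integer
$n$ the algebra has a unitary realisation \cite{GS} in the coset
\beq
 \frac{SO_n(N)\times SO_2(N)}{SO_{n+2}(N)}.
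 \label{coset}
\eeq

The theory $Z_3$ was solved in Ref.~\cite{FZ3}, and $Z_4$ is a product of two
superconformal theories, so we take $N\geq5$. The Kac tables for these values
were proposed by Dotsenko, Jacobsen and Santachiara, in Ref.~\cite{odd} for $N$
odd and in Ref.~\cite{even} for $N$ even. They assumed a Coulomb gas form for
the dimensions and tested it by degeneracy calculations for a few operators.
They also took the unitary theories to be those of the series (\ref{coset}).

Free field descriptions of diagonal cosets were proposed in Ref.~\cite{CR}, and
partial results for (\ref{coset}) appear in Ref.~\cite{FPT} (see the note added
to Ref.~\cite{odd}). The branching functions are known \cite{KW}, and so is
rationality for $N$ even \cite{Lin}. Creutzig, Kovalchuk and Linshaw \cite{CKL}
have obtained the coset, with one free boson added, from a universal
two-parameter $W$ algebra. Continuous unitary ranges have been established for
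$W_3$ by Carpi, Tanimoto and Weiner \cite{CTW}, and for principal $W$ algebras
by Kac, M\"oseneder Frajria and Papi \cite{KMP}. To our knowledge, neither an
explicit Coulomb gas form of the currents for general $N$ nor an analogue of
the Friedan-Qiu-Shenker theorem \cite{FQS} has been given for the present
algebra. They are Theorems 1 and 3 below, and Theorem 2 gives the Kac table.
The longer parts of the proofs are in the Appendices.

We first make precise the \underline{chiral algebra} for arbitrary complex $n$.
Let $V_n$ be the universal vacuum module of the $so(N)$ currents
$J_{ij}=-J_{ji}$,
\beq
 J_{ij}(z)J_{kl}(w)\sim
 \frac{n(\delta_{jk}\delta_{il}-\delta_{ik}\delta_{jl})}{(z-w)^2}
 +\frac{\delta_{jk}J_{il}-\delta_{ik}J_{jl}-\delta_{jl}J_{ik}
 +\delta_{il}J_{jk}}{z-w}.
\eeq
Let $F^{(1)}$ be the Neveu-Schwarz Fock space of $N$ real fermions $\psi_i$,
and $F^{(2)}$ that of $2N$ fermions $\psi_i,\psi'_i$. They carry the currents
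$j_{ij}=\psi_i\psi_j$ and $j_{ij}=\psi_i\psi_j+\psi'_i\psi'_j$, of level $f=1$
and $f=2$ respectively. Put $K=J+j$. The coset algebra $\cC^{(f)}$ consists of
the states of $V_n\otimes F^{(f)}$ annihilated by all modes $K_{ij,m}$ with
$m\geq0$. Note that $\cC^{(1)}\subset\cC^{(2)}$. We identify fields with the
states they create, and products at one point are normal ordered.

Set $b=(\psi+i\psi')/\sqrt2$, $\bar b=(\psi-i\psi')/\sqrt2$ and $v=n/2$. The
algebra $\cC^{(2)}$ contains the $U(1)$ current
$H=b\cdot\bar b=i\sqrt N\,\partial X$ and the primary fields
\beq
 W^+=\frac12\sum_{i,j}J_{ij}b_ib_j+v\,\partial b\cdot b,\qquad
 W^-=\frac12\sum_{i,j}J_{ij}\bar b_i\bar b_j+v\,\partial\bar b\cdot\bar b,
 \label{W}
\eeq
of dimension 2 and charge $\pm2$ (cf.~Refs.~\cite{GS,CKL}). Indeed $K_{kl,1}$
sends the two terms of $W^+$ to $-nb_kb_l$ and $2vb_kb_l$. The product
$W^+(z)W^+(w)$ is regular, because $b(z)\cdot b(w)=O(z-w)$. We show in
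Appendix~\ref{appA} that
\beq
 \nu_k\equiv\langle0|(W^-_2)^k(W^+_{-2})^k|0\rangle
 =\prod_{l=0}^{k-1}(l+1)(N-l)(v+l)(v+N-1-l).
 \label{nu}
\eeq
In particular $\nu_1=N[s-N(N-2)]/4$. The parafermions are obtained by removing
the $U(1)$ factor:
\beq
 (W^\pm)^k=\sqrt{\nu_k}\;\Psi^{\pm k}\,e^{\pm2ikX/\sqrt N}.
 \label{dress}
\eeq
Their dimensions are $2k-2k^2/N=\Delta_k$. Their structure constants are given
by $(\lambda^{k,k'}_{k+k'})^2=\nu_{k+k'}/(\nu_k\nu_{k'})$, which is the
Fateev-Zamolodchikov solution, Eq.~(2.5) of Ref.~\cite{odd}. If $T$ is their
stress tensor, that of $\cC^{(2)}$ is $T+H^2/2N$.

By the $Z_N$ algebra of central charge $c$ we always mean this family. We assume
$s\neq0$ and $\nu_1\neq0$, so that $c$ is finite and non-zero, and we define the
point $c=N-1$ by the limit $n\to\infty$. We write $\cA$ for the algebra
generated by $W^\pm$, and we put $\hat W^\pm=W^\pm/\sqrt{\nu_1}$.

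The \underline{Coulomb gas} is built as follows. Write $N=2r+\epsilon$, with
$\epsilon=0$ or $1$. The Weyl vector $\rho$ of $so(N)$ has the orthonormal
coordinates $\rho_a=a-1+\epsilon/2$, with $a=1,\ldots,r$. To each ``site'' $a$
we attach a free boson current $u_a$ and an independent $SU_1(2)$ current
algebra $(E^\pm_a,t_a)$:
\beq
 u_a(z)u_a(w)\sim\frac{s/2}{(z-w)^2},\qquad
 E^+_a(z)E^-_a(w)\sim\frac1{(z-w)^2}+\frac{t_a(w)}{z-w}.
\eeq
Here $E^\pm_a$ has $t_a$ charge $\pm2$. For $N$ odd we add one complex fermion
$b_0,\bar b_0$, and we set $Y^+=\partial b_0\,b_0$ and
$Y^-=\partial\bar b_0\,\bar b_0$. Finally, let
\beq
 H_{<a}=\epsilon\,b_0\bar b_0+t_1+\cdots+t_{a-1}.
\eeq

\medskip\noindent\underline{Theorem 1.} {\it There is a homomorphism of $\cA$
into these free fields, preserving all vacuum correlation functions, under
which $H=H_{<r+1}$ and}
\bea
 W^\pm&=&\sum_{a=1}^r\Big[(u_a\pm H_{<a})E^\pm_a-\rho_a\,\partial E^\pm_a\Big]
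 +\epsilon\,\frac{p+1}{2}\,Y^\pm,\label{CG}\\
 T+\frac{H^2}{2N}&=&\sum_{a=1}^r\left[\frac{u_a^2-2\rho_a\partial u_a}{s}
 +\frac{t_a^2}{4}\right]+\frac{\epsilon}{2}(b_0\bar b_0)^2.\label{CGT}
\eea

The proof is a reduction from $N$ to $N-2$, given in Appendix~\ref{appB}. The
sign of $p+1$ in Eq.~(\ref{CG}) can be absorbed by $b_0\to ib_0$,
$\bar b_0\to-i\bar b_0$. The correlation functions of $\hat W^\pm$ are
therefore rational functions of $c$ alone. They are the unique rational
continuation of those of the cosets (\ref{coset}).

We turn to the \underline{Kac table}, for $N=2r$. A module of the free fields is
specified by the eigenvalues $u_{a,0}=P_a-\rho_a$ and by an $SU_1(2)$ module at
each site. There are two types.
\begin{itemize}
\item Singlets and doublets. We put spin $1/2$ on a set $\Sigma$ of $Q$ sites,
and spin 0 on the others. Let $\Phi=\Phi^+$ and $\Phi^-$ be the ground states
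with all spins up and all spins down. Their charges are $\pm Q$.
\item Disorder operators. Each site carries one of the two modules twisted by
$E^+\leftrightarrow E^-$, $t\to-t$. Both have a single ground state, of
dimension $1/16$. The twist exchanges $W^+$ and $W^-$. Let $\Phi$ be the ground
state.
\end{itemize}
We call a state $\Phi$ {\em unitary} if
$\langle\Phi|O^\dagger O|\Phi\rangle\geq0$ for every polynomial $O$ in the
modes of $\hat W^\pm$, where $(\hat W^\pm_m)^\dagger=\hat W^\mp_{-m}$. The
$U(1)$ factor in Eq.~(\ref{dress}) is unitary by itself, so this is the usual
condition on the parafermions.

\medskip\noindent\underline{Theorem 2.} {\it Let $N=2r$.

(i) The state $\Phi$ is primary for the parafermions, with dimension
\beq
 \Delta=\frac{P^2-\rho^2}{s}+B,\qquad
 B_{(Q)}=\frac{Q(r-Q)}{4r},\qquad B_R=\frac{r-1}{16},
 \label{Kac}
\eeq
where $B=B_{(Q)}$ for the first type and $B=B_R$ for the second. For the first
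type, the zero mode of $\Psi^{\pm Q}$ sends $\Phi^\mp$ to $h_{(Q)}\Phi^\pm$,
with
\beq
 h_{(Q)}=\frac{Q!}{\sqrt{\nu_Q}}\prod_{a\in\Sigma}P_a
 \qquad(\nu_Q\neq0).
 \label{h}
\eeq

(ii) Let $n$ be a positive integer, and let $\Lambda$, $\Lambda'$ be integrable
weights of $D_r$ at levels $n$, $n+2$. Put
\beq
 2P=(p+2)(\Lambda+\rho)-p(\Lambda'+\rho).
 \label{P}
\eeq
If $\Lambda'-\Lambda$ has integer coordinates, let $\Sigma$ be the set of sites
where they are odd. If it has half-integer coordinates, take the disorder module
specified in Appendix~\ref{appC}. Then $\Phi$ is unitary, and its irreducible
representation occurs in the coset (\ref{coset}).}

\medskip
We prove (i) here and (ii) in Appendix~\ref{appC}. By Eq.~(\ref{CGT}) the bosons
$u_a$ contribute $(P^2-\rho^2)/s$. A state with site charges $t_a$ and no
oscillators contributes in addition
\beq
 \frac14\sum_at_a^2-\frac1{4r}\Big(\sum_at_a\Big)^2
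 =\frac1{4r}\sum_{a<a'}(t_a-t_{a'})^2.
\eeq
Exactly $Q$ of the $t_a$ are odd. So this is at least $Q(r-Q)/4r$, with equality
for $\Phi^\pm$. In the disorder sector the sites give $r/16$, and the twisted
current $H$ removes $1/16$. In both cases $\Phi$ has the lowest dimension in its
module, so it is primary.

By Eq.~(\ref{dress}), $\sqrt{\nu_Q}\,h_{(Q)}$ is the matrix element of
$W^+(1)^Q$ from $\Phi^-$ to $\Phi^+$. The modes $W^+_m$ commute and the positive
ones annihilate $\Phi^-$, so only $(W^+_0)^Q$ contributes. On the ground states
\beq
 W^+_0=\sum_{a\in\Sigma}(P_a+H_{<a,0})\,E^+_{a,0}.
\eeq
Suppose that the $l$-th spin of $\Sigma$, at site $a$, is flipped after $m_l$ of
the $l-1$ spins which precede it in $\Sigma$. It then gives a factor
$P_a+2m_l-(l-1)$. The $Q!$ orders of flipping correspond to independent choices
of $m_l\in\{0,\ldots,l-1\}$, and the sum over $m_l$ gives $lP_a$. This proves
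Eq.~(\ref{h}). The other sign follows by charge conjugation.

The Kac indices of Ref.~\cite{even} are the Dynkin labels of $\Lambda+\rho$ and
$\Lambda'+\rho$, and its physical domain is the set of integrable pairs.
Eqs.~(\ref{Kac}) and (\ref{P}) give its Kac formula and boundary terms, and the
choice of $\Sigma$ gives its labelling rule.%
\footnote{Here one must read $\alpha_+^2=(p+2)/p$ in Ref.~\cite{even}, and take
the differences of Kac indices with their signs.}
The doublet eigenvalues were computed there for the two operators with
$\Lambda=0$ and $\Lambda'$ the vector or the adjoint weight. For these we have
$P_r=-n/2$, and in the second case also $P_{r-1}=-(n+2)/2$. Eq.~(\ref{h})
becomes
\beq
 h_{(1)}^2=\frac{n}{N(p+N)},\qquad
 \lambda^{1,1}_2h_{(2)}=\frac{2(n+2)}{N(p+N)},
\eeq
in agreement with Appendices B and C of Ref.~\cite{even}.

We now come to the \underline{classification of the unitary algebras}, for both
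parities of $N$. The algebra is called unitary if its vacuum state is unitary.

\medskip\noindent\underline{Theorem 3.} {\it Let $N\geq5$ and $c\neq0$. The
$Z_N$ algebra of central charge $c$ is unitary if and only if one of the
following holds:
\begin{enumerate}
\item $c$ is given by Eq.~(\ref{central}) with $n=1,2,3,\ldots$;
\item $N$ is even and $c\geq N-1$;
\item $N$ is odd and $N-1\leq c\leq(N-1)^3$.
\end{enumerate}}

The state $(2\Delta_1/c)T$, which appears in the product $\Psi^1\Psi^{-1}$, has
norm $2\Delta_1^2/c$. Unitarity therefore requires $c>0$. At $c=N-1$ we have
$\hat W^+=\partial b\cdot b/\sqrt N$, and the algebra is unitary. Two regions
remain.

The \underline{region $c>N-1$} is $s<0$, where $\nu_1<0$. Put
$\tilde u_{a,m}=u_{a,m}+\rho_a\delta_{m,0}$, so that $\tilde u_{a,0}=P_a$. In
modes, Eq.~(\ref{CG}) reads
\beq
 W^\pm_m=\sum_a\Big[\sum_l(\tilde u_{a,l}\pm H_{<a,l})E^\pm_{a,m-l}
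 +m\rho_aE^\pm_{a,m}\Big]+\epsilon\,\frac{p+1}2\,Y^\pm_m.
 \label{modes}
\eeq
Take all $P_a$ purely imaginary. Since $s<0$, the rule
$\tilde u_{a,m}^\dagger=-\tilde u_{a,-m}$ defines a positive scalar product on
the boson Fock space. We give the other factors their usual scalar products. The
adjoint of the square bracket in $W^+_m$ is then minus the square bracket in
$W^-_{-m}$.

For $N$ odd the last term behaves in the same way if $p+1$ is imaginary. As
$(p+1)^2=s+1$, this means $s\leq-1$, or $c\leq(N-1)^3$. Since $\sqrt{\nu_1}$ is
imaginary, we obtain $(\hat W^+_m)^\dagger=\hat W^-_{-m}$ in cases 2 and 3 of
the theorem.

Thus the algebra has a unitary module, and this implies that the vacuum is
unitary. The implication is a general theorem of Ref.~\cite{KMP}, where it is
applied in the same way to $W$ algebras. Appendix~\ref{appD} gives a short proof
in the form needed here. For $N$ even we have also obtained a continuum of
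unitary primary states in every sector, with all dimensions
\beq
 \Delta\geq\frac{c-N+1}{24}+B.
\eeq

Now let $N$ be odd and $c>(N-1)^3$, so that $0<(p+1)^2<1$. In Eq.~(\ref{nu}),
\beq
 4(v+l)(v+N-1-l)=(p+1)^2-(N-1-2l)^2
\eeq
is negative for $l<r$ and positive for $l=r$. The state
$(\hat W^+_{-2})^{r+1}|0\rangle$ therefore has the negative norm
$\nu_{r+1}/\nu_1^{r+1}$.%
\footnote{At the endpoint $c=(N-1)^3$ this state is null, and the structure
constant $\lambda^{1,r}_{r+1}$ vanishes.}

The \underline{region $0<c<N-1$} is covered by real $n>0$. Here $\nu_1>0$, and
the form on $\cA$ is the restriction of the standard Hermitian form on
$V_n\otimes F^{(2)}$, for which $J_{ij,m}^\dagger=-J_{ij,-m}$. For integer $n$
that form is non-negative, which gives case 1.

For the converse we use two results. Appendix~\ref{appE} shows that if the form
is non-negative on $\cA$, then it is non-negative on $\cC^{(1)}$. The reason is
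that $\cC^{(1)}$ is generated by a single field of dimension $N/2$, which is a
linear combination of the $\Psi^k$ multiplied by exponentials of $X$.
Appendix~\ref{appF} shows that $\cC^{(1)}$ contains a state of negative norm for
every non-integer $n>0$. This completes the proof of Theorem 3.

Theorem 3 concerns the chiral algebra. We do not classify all of its unitary
representations, and we do not construct modular invariant theories in the
continuous range.

\appendix
\def\theequation{\thesection.\arabic{equation}}

\section{Coset states and calculation of $\nu_k$}
\setcounter{equation}{0}
\label{appA}

Let $n>0$, $N\geq2$ and $F=F^{(f)}$. Denote by $V_n(\lambda)$ the Weyl module
induced from the finite-dimensional $so(N)$ representation $[\lambda]$, so that
$V_n=V_n(0)$. For a subquotient $M$ of a Weyl module, let $\Inv(M)$ be the
subspace of $M\otimes F$ annihilated by the $K_m$ with $m\geq0$. Let $S$ be the
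zero mode of the Sugawara tensor of $K$.

Apply positive modes of $K$ to an eigenvector of $S$ until the result is
annihilated by all of them. This shows that every eigenvalue of $S$ has the form
\beq
 \frac{(\lambda',\lambda'+2\rho)}{2(p+f)}+m,\qquad
 \lambda'\mbox{ dominant},\quad m=0,1,2,\ldots
 \label{spec}
\eeq
None is negative, so the generalised kernel of $S$ is annihilated by the
positive modes. On it $S$ is a multiple of the Casimir operator, so it is also
annihilated by the zero modes. Hence $\Inv(M)$ is the generalised kernel of $S$.
In particular $\Inv$ preserves exact sequences.

Let $\pi$ be the spectral projector on $\Inv(M)$. It annihilates
$K_{-m}(M\otimes F)$ for all $m\geq0$. Conversely, its kernel lies in the image
of $S$, and hence in the sum of these subspaces. For a Weyl module the
Poincar\'e-Birkhoff-Witt theorem gives
\beq
 V_n(\lambda)\otimes F=([\lambda]\otimes F)\oplus
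 \sum_{m>0}K_{-m}\big(V_n(\lambda)\otimes F\big).
\eeq
We conclude that
\beq
 \pi:\ ([\lambda]\otimes F)^{so(N)}\longrightarrow\Inv(V_n(\lambda))
 \quad\mbox{is bijective.}
 \label{pi}
\eeq
The non-zero values (\ref{spec}) stay away from zero, locally uniformly in $n$.
So this map is analytic in $n>0$ at each dimension.

For $\lambda=0$, Eq.~(\ref{pi}) identifies $\cC^{(f)}$ with the $so(N)$ singlets
of $F$. It preserves the dimension, the charge, and the parity under reflections
of $O(N)$. Below, ``even'' and ``odd'' states refer to this parity.

An odd singlet contains each index $i$ an odd number of times, so its dimension
is at least $N/2$. At dimension $N/2$ there is one odd singlet for $f=1$, and
there are $N+1$ for $f=2$. For $f=1$ the only odd singlet of dimension $N/2+1$
is the derivative of the lowest one.

For $f=2$ there is one neutral even singlet of dimension 1, and there are three
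of dimension 2. They are accounted for by $H$ and by $T$, $H^2$, $\partial H$.
So only $1$ and $T$ appear in $\Psi^1\Psi^{-1}$ up to dimension 2, as the
Fateev-Zamolodchikov algebra requires. This identity is rational in $n$, and so
it extends to complex $n$.

We now compute $\nu_k$, for any $n$. Put $Y=\partial b\cdot b$, and write
$\equiv$ for equality modulo the images of the $K_{-m}$ with $m>0$. The modes of
$W^\pm$ respect this relation, and it does not affect the vacuum component.

On a polynomial in $b$ and $\partial b$, the mode $j_{ij,-1}$ acts as
multiplication by $b_i\bar b_j+\bar b_ib_j$, plus the derivation
\beq
 b_l\to\delta_{jl}\partial b_i-\delta_{il}\partial b_j,\qquad
 \partial b_l\to\tfrac12(\delta_{jl}\partial^2b_i-\delta_{il}\partial^2b_j).
\eeq
In $\frac12\sum j_{ij,-1}b_ib_jY^k$ the multiplication gives zero. The
derivation gives $-(N-1)Y^{k+1}$ from the factor $b_ib_j$, and $kY^{k+1}$ from
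the factor $Y^k$. Thus
\beq
 \tfrac12\sum_{i,j}J_{ij,-1}b_ib_jY^k\equiv(N-1-k)Y^{k+1}.
\eeq
It follows from Eq.~(\ref{W}) that
\bea
 W^+_{-2}Y^k&=&\tfrac12\sum J_{ij,-1}b_ib_jY^k+vY^{k+1}
 \;\equiv\;(v+N-1-k)Y^{k+1},\\
 W^-_2Y^{k+1}&=&\tfrac12k(k+1)\sum J_{ij,-1}b_ib_jY^{k-1}+v(k+1)(N-k)Y^k\nn\\
 &\equiv&(k+1)(N-k)(v+k)Y^k.
\eea
These two relations give Eq.~(\ref{nu}). Note also that $(W^+)^N$ is a multiple
of $Y^N\propto e^{2i\sqrt NX}$, the only state of charge $2N$ and dimension
$2N$. So $\Psi^N$ is the identity.

\section{Reduction from $N$ to $N-2$}
\setcounter{equation}{0}
\label{appB}

Replace two of the $N$ orthonormal directions by null directions $+,-$ with
scalar product 1. In this Appendix $i,j$ run over the other $N-2$ directions.
The generalised Wakimoto construction \cite{FF} gives, for every $n$, the
realisation
\bea
 J_{+i}&=&\beta_i,\qquad
 J_{ij}=J'_{ij}-\beta_i\gamma_j+\beta_j\gamma_i,\qquad
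 J_{+-}=\phi-\gamma\cdot\beta,\nn\\
 J_{-j}&=&-\sum_i\gamma_iJ'_{ij}-\gamma_j\phi\;
 +:\!\gamma_j(\gamma\cdot\beta)-\tfrac12(\gamma\cdot\gamma)\beta_j\!:
 -\;n\,\partial\gamma_j.
 \label{Wak}
\eea
Here $\beta_i(z)\gamma_j(w)\sim\delta_{ij}/(z-w)$ and
$\phi(z)\phi(w)\sim p/(z-w)^2$. The $J'$ are $so(N-2)$ currents of level $n+2$,
so they have the same value of $p$.

Let $D$ be the zero mode of $\sum_i\gamma_ij_{+i}$, and put $\eta=j_{+-}$. The
derivation $D$ preserves the dimension and raises $\eta_0$, so it is locally
nilpotent. Hence $\Theta=e^D$ is an automorphism.%
\footnote{A similar change of variables is used for $W$ algebras in
Ref.~\cite{ACF}.}
Since $D\beta_i=-j_{+i}$ and $Dj_{+i}=0$, we have $\Theta K_{+i}=\beta_i$. The
currents $K_{ij}$ and $K_{+-}$ have regular products with
$\sum_i\gamma_ij_{+i}$, so $\Theta$ fixes them.

It follows that $\Theta\,\cC^{(f)}$ commutes with $\beta$, and therefore
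contains no $\gamma$. Among fields without $\gamma$ the $\beta_i$ are central,
and can be set to zero. Let $\ev$ be the linear map which sets $\beta=\gamma=0$
in a normal ordered expression. Then
\beq
 \mu=\ev\circ\Theta
\eeq
is a homomorphism on $\cC^{(f)}$. It commutes with $O(N-2)$. It preserves the
vacuum and the dimension, and hence the vacuum correlation functions.

The image of $\mu$ commutes with $J'_{ij}+j_{ij}$ and with $\phi+\eta$. It is
therefore built from the coset algebra for $N-2$, from the current
\beq
 u=\phi-\frac pf\,\eta,\qquad u(z)u(w)\sim\frac{p(p+f)/f}{(z-w)^2},
\eeq
and from the commutant of $\eta$ in the fermions with indices $\pm$. This
commutant is trivial for $f=1$. For $f=2$ it is the $SU_1(2)$ algebra
\beq
 E^+=b_-b_+,\qquad E^-=\bar b_-\bar b_+,\qquad t=b_+\bar b_-+b_-\bar b_+.
\eeq

Two rules suffice to compute $\mu$. First, $D$ raises by one the number of
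$\gamma$'s minus the number of $\beta$'s. So $\mu=\ev$ on terms for which this
number is non-negative. Second, $\mu(K_{+i,-1}y)=0$ for every state $y$. In the
new basis,
\bea
 W^+&=&\tfrac12\sum J_{ij}b_ib_j+\sum(J_{+i}b_-b_i+J_{-i}b_+b_i)+J_{+-}E^+\nn\\
 &&+\;v\Big(\sum\partial b_i\,b_i+\partial b_-\,b_++\partial b_+\,b_-\Big).
\eea
The rules replace $J_{ij}$, $J_{+-}$, $J_{-i}$ and $J_{+i,-1}$ by $J'_{ij}$,
$\phi$, $0$ and $-j_{+i,-1}$. With $H'=\sum b_i\bar b_i$, Wick's theorem gives
\bea
 -\sum_ij_{+i,-1}\,b_-b_i&=&\sum_i\partial b_i\,b_i+H'E^+-(N-2)\,b_-\partial b_+,
 \\
 \partial b_-\,b_++\partial b_+\,b_-&=&-\eta E^+,\qquad
 b_-\partial b_+=\tfrac12(\partial E^++\eta E^+).
\eea
The coefficient of $\sum\partial b_i\,b_i$ becomes $v+1$, as required for the
field $W'^+$ of the $N-2$ theory. The exchange $b\leftrightarrow\bar b$ gives
the result for $W^-$. Altogether
\beq
 \mu(W^\pm)=W'^\pm+(u\pm H')E^\pm-\frac{N-2}{2}\,\partial E^\pm,\qquad
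 \mu(H)=H'+t.
 \label{recW}
\eeq

The Sugawara tensor of $K$ can be ordered as
\beq
 \frac1{2(p+f)}\Big[-\tfrac12\sum K_{ij}K_{ij}+K_{+-}^2-(N-2)\partial K_{+-}
 -2\sum K_{+i,-1}K_{-i}\Big].
\eeq
The same formula holds for $J$, with $p+f$ replaced by $p$. The last term drops
out under $\mu$, by the second rule for $K$ and by the first rule for $J$. So
the stress tensor of $\cC^{(f)}$ is mapped to that of the $N-2$ theory plus
\beq
 \frac{f}{2p(p+f)}\Big[u^2-(N-2)\partial u\Big]+\delta_{f,2}\,\frac{t^2}4.
 \label{recT}
\eeq

We iterate, labelling the steps $a=r,r-1,\ldots,1$. At step $a$ the number
$(N-2)/2$ is replaced by $\rho_a$. For $N$ even nothing remains at the end. For
$N$ odd one direction remains, with level $n+2r=p+1$, and Eq.~(\ref{W}) reduces
to $\frac12(p+1)Y^\pm$. Eqs.~(\ref{recW}) and (\ref{recT}) then give Theorem 1.

\section{Physical domain}
\setcounter{equation}{0}
\label{appC}

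We prove Theorem 2(ii). Put $\omega=\Lambda'-\Lambda$. If $\omega$ has integer
coordinates, let $F=F^{(2)}$. Otherwise let $F$ be the Fock space in which
$\psi$ is Neveu-Schwarz and $\psi'$ is Ramond. The currents $j$ are untwisted in
both cases, so Appendix~\ref{appB} applies.

Let $m_a\in\mathbb Z$ and $m'_a$ be the charges of $\psi_+\psi_-$ and
$\psi'_+\psi'_-$ at site $a$. In the subspace $F_\omega$ of weight $\omega$ we
have $m_a+m'_a=\omega_a$, and
\beq
 \frac{m_a^2+m_a'^2}2=\frac{\omega_a^2}4+\frac{(m_a-m'_a)^2}4,\qquad
 m_a-m'_a\in-\omega_a+2\mathbb Z.
\eeq
The second term belongs to $SU_1(2)$. The site therefore carries spin 0 if
$\omega_a$ is even, and spin $1/2$ if it is odd. If $\omega_a$ is half-integer
it carries a twisted module, fixed by $\omega_a$ mod 2. This specifies the
disorder module in the theorem.

Let $y\in F_\omega$ be the lowest state, taken with all spins up in the
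untwisted case. It is the only state of $F_\omega$ with its dimension and
charge. (In the twisted case the charge is omitted throughout.)

For a level $n$ module $M$ in the category $\mathcal O$, let $Z(M)$ be the
subspace of $M\otimes F$ which has weight $\Lambda'$ under $K$ and generalised
$S$ eigenvalue $(\Lambda',\Lambda'+2\rho)/2(p+2)$. It is an $\cA$ module, and
$Z$ preserves exact sequences.

Suppose that such a state occurs in a $K$ module of affine highest weight
$\hat\Lambda'+\xi$, where $\xi$ is a sum of positive affine roots. The value of
$S$ requires
\beq
 2(\hat\Lambda'+\hat\rho,\xi)+(\xi,\xi)=0.
\eeq
Since $\hat\Lambda'$ is dominant and $(\xi,\xi)\geq0$, this forces $\xi=0$. So
$Z$ counts the composition factors of highest weight $\Lambda'$. A Verma module
contributes one state if its highest weight is $\Lambda'$, and none otherwise.

Let $\mathcal W$ be the Wakimoto module obtained by iterating Eq.~(\ref{Wak}),
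with $\phi_{a,0}=\Lambda_a$. It has the character of the Verma module of highest
weight $\Lambda$. Thus $\mathcal W\otimes F$ has the character of a sum of Verma
modules, one for each basis vector of $F$. Hence $Z(\mathcal W)$ has the
character of $|\Lambda\rangle\otimes F_\omega$. It contains exactly one state
with the dimension and charge of $|\Lambda\rangle\otimes y$. We show that this
state survives in two subquotients of $Z(\mathcal W)$.

The first is the free field module of Theorem 2. At each step of
Appendix~\ref{appB}, apply $e^D$ to the module, restrict to the states without
$\gamma$, and divide by those containing $\beta$. This exhibits the product of
$F$ with the Fock spaces of the $\phi_a$ as a subquotient of
$\mathcal W\otimes F$ under $\cC^{(2)}$. Weights and dimensions are preserved.

The operator $S$ is the total $L_0$ minus that of $\cC^{(2)}$. By
Eq.~(\ref{recT}) it acts on this subquotient as the $L_0$ of the currents
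$\phi_a+\eta_a$, background charge included. So $Z$ selects the states of weight
$\Lambda'$ without oscillators of these currents. They form the free field
module with $u_{a,0}=\Lambda_a-p\,\omega_a/2$, which is Eq.~(\ref{P}), and the
distinguished state is $\Phi$.

The second subquotient is $Z(L(\Lambda))$, where $L(\Lambda)$ is the integrable
module. Among the states of $F$ with the same charge, $y$ minimises
$L_0-\frac14\sum_a\eta_{a,0}^2$. The minimum is $Q/4$, because
$t_a^2\geq|t_a|$, or $r/16$ in the twisted case. This quantity is invariant
under the affine Weyl group of $j$, and it is lowered by a raising operator
acting on a state of dominant weight. The dominant Weyl conjugate of $y$ is
therefore a highest weight vector. So $y$ is an extremal vector of an integrable
level 2 module $L'$.

We now use the theorem of Kumar and Mathieu \cite{PRV}, in the following special
case: if $\hat\omega$ is an extremal weight of $L'$ and $\hat\Lambda+\hat\omega$
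is dominant, then $L(\hat\Lambda+\hat\omega)$ occurs in
$L(\hat\Lambda)\otimes L'$. Its highest weight vector is the required state of
$Z(L(\Lambda))$.

A product of modes which preserves dimension and charge acts on the
distinguished state by a number, and this number is the same in both
subquotients. So the expectation values in $\Phi$ are those of a coset state in
the positive definite space $L(\Lambda)\otimes F$. This proves the assertion.

\section{Vacuum module for $c>N-1$}
\setcounter{equation}{0}
\label{appD}

Let $\Phi$ be a normalised lowest state of a positive definite module on which
$(\hat W^+_m)^\dagger=\hat W^-_{-m}$. Let $\mathcal G_\Phi(z_1,\ldots,z_k)$ be
the rational function $\langle\Phi|\hat W(z_1)\cdots\hat W(z_k)|\Phi\rangle$,
the signs $\pm$ being understood. Let $\mathcal G_0$ be the same function for
the vacuum.

For points of distinct moduli in $0<|z|<1$, the radially ordered product of
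fields applied to $\Phi$ is a vector of finite norm. The scalar product of two
such vectors is
\beq
 \prod_i\bar z_i^{\,-4}\;
 \mathcal G_\Phi(1/\bar z_1,\ldots,1/\bar z_k,z'_1,\ldots,z'_{k'}),
 \label{kernel}
\eeq
with the charges reversed at the reflected points. This is therefore a positive
kernel on configurations of points. By continuity the moduli need not be
distinct.

For $0<\tau<1$ the map $g_\tau(z)=(z+\tau)/(1+\tau z)$ preserves the disc and
commutes with $z\to1/\bar z$. So the kernel remains positive if
$\mathcal G_\Phi$ is replaced by
\beq
 \prod_ig'_\tau(z_i)^2\;\mathcal G_\Phi(g_\tau(z_1),g_\tau(z_2),\ldots).
 \label{scaled}
\eeq
We have $g_\tau(z)=1+(1-\tau)(z-1)/(1+\tau z)$. As $\tau\to1$ all points
approach 1, and a field of dimension $d$ in their operator product contributes
$O((1-\tau)^d)$ to (\ref{scaled}). Only the identity survives.

The limit is the transform of $\mathcal G_0$ under $z\to(z-1)/(z+1)$, which
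equals $\mathcal G_0$ by M\"obius invariance. Hence (\ref{kernel}) is positive
for the vacuum too. Contour integration gives
$\langle0|O^\dagger O|0\rangle\geq0$ for every polynomial $O$ in the modes.

\section{The field of dimension $N/2$}
\setcounter{equation}{0}
\label{appE}

Let $n>0$, so that $\nu_k>0$ for $0\leq k\leq N$. We show that if the form is
non-negative on $\cA$, then it is non-negative on $\cC^{(1)}$.

Let $U$ be the spectral flow operator on $F^{(2)}$, defined by
$U|0\rangle=b_1\cdots b_N$ and
\beq
 Ub_i(z)U^{-1}=z^{-1}b_i(z),\qquad U\bar b_i(z)U^{-1}=z\,\bar b_i(z).
\eeq
It preserves the form and commutes with $K$. Since
$b\cdot b=\bar b\cdot\bar b=0$, it satisfies $UW^\pm_mU^{-1}=W^\pm_{m\mp2}$.
The states $U^{\pm2}|0\rangle$ are multiples of $(W^\pm)^N$, so
$U^{\pm2}\cA=\cA$. Put
\beq
 \tilde\cA=\cA\oplus U\cA\subset\cC^{(2)}.
\eeq
The two summands are orthogonal, since one is even and the other is odd. So the
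form is non-negative on $\tilde\cA$ if it is non-negative on $\cA$.

The current $H$ lies in $\cA$, as it occurs in the third order pole of $W^+W^-$.
The fields $e^{\pm i\sqrt NX}$ are built from $U^{\pm1}$ and the modes of $H$,
so they preserve $\tilde\cA$. Hence $\tilde\cA$ is the algebra generated by them
and by $W^\pm$.

The $N+1$ states $U^{-1}(W^+)^k$, with $0\leq k\leq N$, lie in $\tilde\cA$. They
are odd, have dimension $N/2$, are mutually orthogonal, and have the positive
norms $\nu_k$. By Appendix~\ref{appA} they span all odd states of $\cC^{(2)}$ of
that dimension. In particular, the odd state $G_N\in\cC^{(1)}$ of dimension
$N/2$ lies in $\tilde\cA$ and has positive norm. Being unique, it is
proportional to its conjugate, so its two-point function is non-zero.

It remains to prove that $G_N$ generates $\cC^{(1)}$. The field (\ref{FL}) below
and its operator product are those of Lukyanov and Fateev \cite{LF}. The
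identification of $\cC^{(1)}$ with a $W$ algebra is proved in Ref.~\cite{ACL}
for $N$ even, and at generic level in Ref.~\cite{CL} for $N$ odd. We need every
$n>0$, so we give a direct argument.

Apply Appendix~\ref{appB} with $f=1$. The state $\mu(G_N)$ is odd under
$O(N-2)$. By the counting in Appendix~\ref{appA}, it is a combination of
$uG_{N-2}$ and $\partial G_{N-2}$. By Eq.~(\ref{recT}), $L_1$ sends both to
$(N-2)G_{N-2}$. Since $L_1G_N=0$, we get
$\mu(G_N)\propto(u-\partial)G_{N-2}$. The recursion ends with $G_2=u_1$ or
$G_1=\psi_0$. The final image of $G_N$ is thus a multiple of
\beq
 G=(u_r-\partial)\cdots(u_1-\partial)\,\psi_0^{\,\epsilon},\qquad
 u_a(z)u_a(w)\sim\frac{p(p+1)}{(z-w)^2}.
 \label{FL}
\eeq
The multiple is non-zero, because the two-point function is preserved.

Compute $G(z)G(w)$ by Wick's theorem, and discard all terms which contain a
derivative of a field. With $\zeta=z-w$, the result is
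\beq
 \prod_{a=1}^r(u_a^2+\mathcal D)\;\zeta^{-\epsilon},\qquad
 \mathcal D=\frac{p(p+1)}{\zeta^2}-\partial_\zeta^2.
\eeq
We have $\mathcal D\zeta^{-m}=[p(p+1)-m(m+1)]\zeta^{-m-2}$, and only
$0\leq m\leq N-2<p$ occurs. For $1\leq l<N/2$, let $T_{2l}$ be the field of
dimension $2l$ which multiplies $\zeta^{2l-N}$ in $G(z)G(w)$. Its part without
derivatives is then a non-zero multiple of the elementary symmetric polynomial
$e_l(u_1^2,\ldots,u_r^2)$. That of $G$ is $u_1\cdots u_r\psi_0^{\,\epsilon}$.

These $r+\epsilon$ expressions have a generically invertible Jacobian with
respect to the $u_a$ and, for $N$ odd, $\psi_0$. So they and their derivatives
obey no polynomial relation. In a normal ordered product, the part with fewest
derivatives is the classical product. The ordered monomials in $G$, $T_{2l}$ and
their derivatives are therefore linearly independent. The character of the
algebra generated by $G_N$ is thus, term by term, at least
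\beq
 \prod_{1\leq l<N/2}\ \prod_{m\geq2l}\frac1{1-q^m}\;
 \prod_{m\geq0}\big(1\mp q^{N/2+m}\big)^{\mp1},
 \label{char1}
\eeq
with the upper signs for $N$ even.

On the other hand, Eq.~(\ref{pi}) and bosonisation give the character of
$\cC^{(1)}$:
\beq
 \sum_w\mathrm{sgn}(w)\,q^{|\rho-w\rho|^2/2}\;
 \prod_{m\geq1}\frac{(1+q^{m-1/2})^\epsilon}{(1-q^m)^r}.
 \label{char2}
\eeq
By the denominator formula, the sum over the Weyl group equals
$\prod_{\alpha>0}(1-q^{(\rho,\alpha)})$. For $N$ odd, combine the short root
factors $1-q^{a-1/2}$ with the factors $1+q^{a-1/2}$, for $a\leq r$. For both
parities we can then use the standard identity
\beq
 \prod_{\alpha>0}\big(1-q^{(\rho,\alpha^\vee)}\big)
 =\prod_{i=1}^r\prod_{m=1}^{d_i-1}(1-q^m).
\eeq
Here the degrees $d_i$ are $2,4,\ldots,2r$ for $N$ odd, and $2,4,\ldots,2r-2,r$
for $N$ even. It follows that (\ref{char2}) equals (\ref{char1}). So $G_N$
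generates $\cC^{(1)}$, and $\cC^{(1)}\subset\tilde\cA$.

\section{Negative norms for non-integer $n$}
\setcounter{equation}{0}
\label{appF}

Fix an integer $k\geq2$ and put $\ell=k(k+1)$. Let $\delta(n)$ be the Gram
determinant of $\cC^{(1)}$ at dimension $\ell$, in the analytic basis given by
Eq.~(\ref{pi}). We shall prove that
\beq
 \delta(n)<0\qquad\mbox{for }k-2<n<k-1.
 \label{neg}
\eeq
These intervals contain every non-integer $n>0$.

As in Ref.~\cite{FQS}, we follow the sign of the determinant. For large $n$ the
rescaled currents $J/\sqrt n$ become free bosons, so $\delta(n)>0$. It is
therefore enough to show that the only zero with $n>k-2$ is a simple zero at
$n=k-1$.

Let $I\subset V_n$ be the submodule of null vectors. The projector $\pi$ is
self-adjoint, so the null space of $\cC^{(1)}$ is $\Inv(I)$. By
Eq.~(\ref{pi}) and exactness, a composition factor of highest weight $\lambda$
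at depth $d$ contributes to $\Inv(I)$ only at dimensions at least
\beq
 d+\tfrac12|\lambda|^2.
 \label{bound}
\eeq
Indeed, a state of weight $-\lambda$ in $F^{(1)}$ has dimension at least
$|\lambda|^2/2$. We also have $d\geq(\lambda,\theta)/2$, where $\theta$ is the
highest root.

We use the Kac-Kazhdan theorem \cite{KK}: at non-critical level, the highest
weight of any composition factor of a highest weight module is reached by a
chain of $\hat\rho$-shifted reflections in real affine roots, each with an
integer coefficient. In the present case this gives
\beq
 \lambda+\rho=w\rho+\xi,\qquad d=\frac{(\lambda,\lambda+2\rho)}{2p}.
\eeq
Here $w$ is in the finite Weyl group, and $\xi$ is a sum of terms
$mp\,\alpha^\vee$ for which $m$ and $2mp/(\alpha,\alpha)$ are integers. For a
factor of $I$ we have $\xi\neq0$, since otherwise dominance gives $\lambda=0$
and $d=0$. Assume $n>k-2$. There are three cases.
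\begin{itemize}
\item $p$ is irrational. No such $\xi$ exists, so $I=0$.

\item $p$ is rational but not an integer. Let $A$ be its numerator in lowest
terms. Then $\xi\in A\mathbb Z^r$ and $A\geq2p>2(k+N-4)$. The largest coordinate
of $\rho$ is $N/2-1$, so that of $\lambda$ is at least $A-(N-2)>2k+N-6$. It is
an integer and $N\geq5$, so it is at least $2k$. The bound (\ref{bound}) is then
at least $2k^2>\ell$.

\item $p$ is an integer, so $n\geq k-1$. Now $\xi/p$ is a non-zero integer
vector with even coordinate sum. The sum of the two largest absolute values of
the coordinates is a norm, which equals $(x,\theta)$ for dominant $x$. It is at
least $2p$ for $\xi$, and it is $N-3$ for $w\rho$. Hence
$(\lambda,\theta)\geq2p-2(N-3)=2(n+1)$. The bound (\ref{bound}) is then at least
$(n+1)(n+2)\geq\ell$. It equals $\ell$ only if $n=k-1$, $\lambda=k\theta$ and
$d=k$.
\end{itemize}
Thus $n=k-1$ is the only possible zero.

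The only state of $V_n$ of weight $k\theta$ at depth $k$ is
$\chi=(e_{\theta,-1})^k|0\rangle$, where $e_\theta$ is the normalised highest
root current. Its norm is
\beq
 k!\;n(n-1)\cdots(n-k+1).
 \label{chi}
\eeq
From now on let $n=k-1$. Then $\chi$ is singular, and the factor $L(k\theta)$ at
depth $k$ occurs exactly once in $I$.

The estimate of the third case applies also to the other composition factors of
the Weyl module $V_n(k\theta)$, placed at depth $k$. They do not contribute at
dimension $\ell$. By Eq.~(\ref{pi}), the contribution of $L(k\theta)$ is then
the multiplicity of the self-dual representation $[k\theta]$ in $F^{(1)}$ at
dimension $k^2$. At that dimension there is a single state of weight $k\theta$.
It is a highest weight vector, because adding a positive root increases the
length of the weight. So the null space of $\cC^{(1)}$ at dimension $\ell$ is
spanned by one vector $y$.

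Finally we show that the zero is simple. Identify the spaces $V_n$ for different
$n$ through a monomial basis, and let $(\ ,\ )'$ be the derivative of the form
at $n=k-1$. Its restriction to $I$ is an invariant Hermitian form, because the
terms in which the derivative falls on a current vanish on $I$. Its null space
$I'\subset I$ is a submodule. It does not contain $\chi$, since the zero of
(\ref{chi}) is simple. So $\Inv(I')$ vanishes at dimension $\ell$.

The projector $\pi$ is self-adjoint for $(\ ,\ )'$ on $I\otimes F^{(1)}$. The
null space of this form on $\Inv(I)$ is therefore $\Inv(I')$, which gives
$(y,y)'\neq0$. As $y$ is orthogonal to all of $V_n\otimes F^{(1)}$, the number
$(y,y)'$ is also the derivative of the norm of any analytic continuation of $y$
in $n$. The Gram matrix thus has a one-dimensional kernel, on which its
derivative is non-zero. Hence $\delta(n)$ has a simple zero at $n=k-1$, and
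Eq.~(\ref{neg}) follows.

\end{document}
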